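# Provable error suppression in adiabatic quantum computing with near-critical qubit ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qubit ensembles have been proposed as a way to protect adiabatic quantum computing (AQC) using only total spin operators. The evidence for this is numerical and mean-field, and concerns typical instances at low noise. Here we give an ensemble encoding for which error suppression is proved for every Ising instance and every rate $\gamma$ of independent Pauli noise. Each ensemble of $N$ qubits is held just beyond its ferromagnetic critical point, where it forms a double well. One further ensemble supplies the transverse field and cancels the noise-induced drift of the critical point. All terms are one- or two-body and of bounded strength, and no measurement or reset occurs during the evolution. We prove that the low-energy spectrum is that of the qubit problem, amplified in proportion to $N^{2/3}$. We also prove that majority voting reproduces the output distribution of the noiseless qubit computation, with the noise entering the error bound only through $\gamma N^{-1/3}$. Ensembles of polynomial size suffice. For the original ensemble encoding, we exhibit a three-spin instance whose gap closes exponentially in $N$.

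## INTRODUCTION

Adiabatic quantum computing (AQC) reaches the ground state of a problem Hamiltonian by slowly deforming a simpler one [1,2]. For optimization on $M$ qubits, one takes

$$H_Z=\sum_{i\ne j}J_{ij}\sigma_i^z\sigma_j^z+\sum_iK_i\sigma_i^z,\qquad H_X=-\sum_i\sigma_i^x, \tag{1}$$

and raises $\lambda$ from 0 to 1 in

$$(1-\lambda)H_X+\lambda H_Z . \tag{2}$$

Small gaps call for long sweeps, which leave time for decoherence to act.

Mohseni *et al.* [3] proposed replacing each qubit by an ensemble of $N$ qubits with total spin $S_i^\mu=\sum_n\sigma^\mu_{i,n}$. They use (2) with

$$H_Z=\frac1N\sum_{i\ne j}J_{ij}S_i^zS_j^z+\sum_iK_iS_i^z,\qquad H_X=-\sum_iS_i^x, \tag{3}$$

and decode by the majority vote $\mathrm{sgn}\,S_i^z$. No qubit has to be addressed individually. Above an instance-dependent size $N_{\rm c}$, the first excitation of $H_Z$ is a harmless single spin flip. Mean-field theory and simulations with $M=3$ indicate that the error then falls with $N$ for most instances, provided decoherence is weak. This leaves open whether ensembles can protect every instance, how much noise they tolerate, and whether the quantum dynamics of the qubit problem can be retained. Ref. [3] suggests a penalty $(S_i^z)^2$ as a direction for future work.

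In this paper we answer these questions for noise acting on individual qubits. We add a reference ensemble $i=0$ and study

$$H=-S_0^x-\sum_{i=1}^M\Big[S_0^xS_i^x+\frac\kappa2(S_i^z)^2\Big]+\delta N^{2/3}\Big[\sum_{i\ne j}J_{ij}\frac{\hat x_i\hat x_j}{\xi^2}+\sum_iK_i\frac{\hat x_i}{\xi}\Big], \tag{4}$$

where $\hat x_i=S_i^z/N^{2/3}$ and $\kappa=1+\beta N^{-2/3}$. The penalty $\kappa$ is tuned to its critical window, and the constants $\delta$ and $\xi$ are defined below. The initial state and the decoding are those of Ref. [3]. Every pair of physical qubits is coupled with strength at most 2, and every field is at most 1. Thus, as in nested quantum annealing correction [4], the pair couplings are bounded but are not divided by $N$.

Several earlier approaches are related. Error-detecting codes with energy penalties [5–8] suppress static errors or noise with a decaying spectrum, and gain accuracy by increasing the penalty strength. Quantum annealing correction [9] and its nested form [4,10] use repetition and ferromagnetic penalties. Nesting boosts the problem Hamiltonian by up to $N^2$, but it leaves the driver unencoded and gives no general guarantee on the gap. Cao and Nagaj [11] amplified gaps using many weak couplings, and Yin [12] accelerated gates with all-to-all Hamiltonians. Both work with individual data qubits and without noise. Active error correction within an ensemble is studied in Ref. [13].

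We borrow the idea of encoding a qubit in a nearly critical ferromagnet from Bravyi and Hastings [14], who used Ising chains. Critical mediators [15] and bifurcating oscillators [16] have also been proposed for annealing, and the critical scaling of a single ensemble is well known [17]. Our contribution is the noise-compensating encoding (4) and the proofs that it amplifies the whole logical Hamiltonian and suppresses white noise. To our knowledge, no earlier collective-spin encoding of AQC has either guarantee for all instances.

## RESULTS

We take $N$ odd, so that votes have no ties. The letters $C,c$ denote positive absolute constants, and $L$ denotes a factor $C(\log N)^C$. Their values may change from line to line.

### A bottleneck of the unpenalized encoding

The condition $N\ge N_{\rm c}$ does not guarantee an open gap.

**Proposition 1.** *Let $M=3$, $J_{12}=J_{13}=-\tfrac12$, $J_{23}=0$, $J_{ij}=J_{ji}$ and $K=(\tfrac45,-\tfrac12,-\tfrac12)$. For all large odd $N$, the minimum gap of the encoding (3) in the symmetric subspace is at most $e^{-cN}$.*

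This instance has $N_{\rm c}=7$, and its qubit version has a nonzero minimum gap. The mean-field minimum jumps during the sweep, so the ensembles must tunnel over a macroscopic distance (Appendix A). The mechanism is familiar from mean-field annealing [18,19]. It cannot be cured by multiplying (3) by $N$.

### Properties of a near-critical ensemble

With the reference fully polarized, each bracket in the first sum of (4) acts as a quartic oscillator (see Methods). In units of $N^{2/3}$, and up to a constant, its Hamiltonian is

$$h_\beta=2p^2-\frac\beta2x^2+\frac18x^4,\qquad [x,p]=i. \tag{5}$$

Let $e_0<e_1<\cdots$ be its eigenvalues and $\phi_0,\phi_1,\dots$ its real eigenfunctions. We take $\phi_0>0$, and $\phi_1>0$ for $x>0$.

For every $\delta$ below an absolute constant $\delta_0$, there is a value $\beta=b$, with $0<b\le C\log(1/\delta)$, at which

$$e_1-e_0=2\delta,\qquad e_2-e_1\ge2,\qquad \xi:=\langle\phi_0|x|\phi_1\rangle\ge1 \tag{6}$$

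(Appendix B). The logical states are $\phi_\pm=(\phi_0\pm\phi_1)/\sqrt2$, one in each well. Tunneling between them provides the logical transverse field, and $x/\xi$ acts on them as $\sigma^z$.

The computation to be protected is any evolution of $|+\rangle^{\otimes M}$ under

$$H_{\rm q}(s)=-\sum_i\sigma_i^x+\sum_\alpha w_\alpha(s)\sigma^z_\alpha \tag{7}$$

of duration at most $\tau$, where $\tau\ge1$. Here $\alpha$ runs over sites and ordered pairs, $\sigma^z_\alpha=\prod_{i\in\alpha}\sigma_i^z$, and the $w_\alpha$ are the coefficients $K_i(s),J_{ij}(s)$, assumed Lipschitz in $s$. Corollary 4 reduces (2) to this form. We set

$$\Lambda=M+\sum_\alpha\Big(\max_s|w_\alpha|+\int|w_\alpha'|\,ds\Big),$$

and assume throughout that

$$N^{-1/3}\le\delta\le\min(\delta_0,1/\Lambda). \tag{8}$$

### Spectrum of the encoded Hamiltonian

**Theorem 2.** *Fix $s$, set $\beta=b$, and let $\theta=\delta\Lambda^2+MN^{-1/3}/\delta$. There is a factor $L$ such that, whenever $L\theta\le1$, the lowest $2^M$ eigenvalues $E_m$ of (4) and the eigenvalues $E^{\rm q}_m$ of (7) satisfy*

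$$\Big|\frac{E_m-E_*}{\delta N^{2/3}}-E^{\rm q}_m\Big|\le L\theta , \tag{9}$$

*with $E_*$ independent of $m$ and $s$. Every other eigenvalue on the full space of $(M+1)N$ qubits is at least $E_*+N^{2/3}/2$.*

The proof is in Appendix C. A qubit gap $g$ therefore becomes a gap of at least $\delta gN^{2/3}/2$ once $L\theta\le\min(1,g/4)$. For the instance of Proposition 1, the gap now grows as $N^{2/3}/L$. Even if (4) is divided by $N$ to match the normalization of (3), the gap closes only polynomially.

The same bound controls thermal excitation. Suppose each Pauli operator couples to its own bath at temperature $\Theta$, with rates that obey detailed balance and are at most $\Gamma_0$. Summing over final states, the golden-rule rate out of the ground state is at most

$$3(M+1)N\,\Gamma_0\exp\!\big(-\delta gN^{2/3}/2\Theta\big).$$

### Performance under decoherence

We now turn to white noise, against which a gap alone gives no protection:

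$$\frac{d\rho}{dt}=-i[H,\rho]+\sum_{i=0}^M\sum_{n=1}^N\sum_{\mu=x,y,z}\gamma_\mu\big(\sigma^\mu_{i,n}\rho\,\sigma^\mu_{i,n}-\rho\big). \tag{10}$$

Let $\gamma=\gamma_x+\gamma_y+\gamma_z$. This model includes depolarization and the individual dephasing considered in Ref. [3]. It acts on every qubit at all times, including during state preparation.

In the rescaled time $u=N^{2/3}t$, the protocol is as follows.

1. Start with every qubit in $|+\rangle$, with $J=K=0$ and $\kappa=0$. Raise $\beta$ from $-N^{2/3}$ to $b$ at the rate $d\beta/du=\delta\omega^3$, where $\omega=\sqrt{1+\max(0,-\beta)}$.
2. Hold $\beta=b$, and run the coefficients $J(s),K(s)$ with $ds/du=\delta$.
3. Measure $\mathrm{sgn}\,S_i^z$ for $i=1,\dots,M$.

The total rescaled time is $T\le(b+2+\tau)/\delta$. The protocol does not depend on the noise rates.

Let $P(\mathbf z)$ be its output distribution, and let $P_{\rm q}(\mathbf z)$ be the distribution of the $\sigma_i^z$ after the noiseless evolution (7). We compare them by the Hellinger distance $d$, defined by $d^2=\sum_{\mathbf z}\big(\sqrt{P(\mathbf z)}-\sqrt{P_{\rm q}(\mathbf z)}\big)^2$.

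**Theorem 3.** *For every evolution (7) and all noise rates,*

$$d^2\le L\Big[\Lambda^4\tau^2\delta+M^2\Big(\frac\tau\delta\Big)^3\big(\gamma N^{-1/3}+N^{-2/3}\big)\Big]. \tag{11}$$

The proof occupies Appendices D–F and makes no assumption on the gap of (7). For a fixed computation and accuracy, the tolerable noise rate grows as $N^{1/3}$, up to logarithms.

The run is not free of errors. Each ensemble suffers of order $\gamma TN^{1/3}$ of them, a number that diverges with $N$. Almost all of these errors either act trivially or shorten the total spin while leaving the oscillator state intact. Shortening the spin would move the ensemble across its critical window. However, the reference loses polarization at the same average rate, so only the fluctuations remain.

**Corollary 4.** *Consider any instance (1) with $w=\sum|J_{ij}|+\sum|K_i|$. Suppose that a monotone Lipschitz sweep (2) of duration $\tau_0\ge1$ has error probability $p_0$ without noise. For every $\gamma$ and $0<\epsilon<1$, the encoded computation under (10) has error probability at most $(\sqrt{p_0}+\epsilon)^2$, provided*

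$$N/L\ge(1+\gamma)^3\,\mathrm{poly}(M,w,\tau_0,1/\epsilon).$$

*Proof.* Add $\epsilon'H_X$ to (2), with $\epsilon'=\epsilon/(2M\tau_0)$. This moves the final state by at most $\epsilon/2$. The change of time $ds=(1-\lambda+\epsilon')\,dt$ then gives (7), with $\tau=2\tau_0$ and $\Lambda\le M+2w/\epsilon'$.

Choose $\delta=[(1+\gamma)N^{-1/3}]^{1/4}$. For $N$ as stated, (8) holds and (11) gives $d^2\le L\Lambda^4\tau^3\delta\le\epsilon^2/4$. Finally, the square roots of the two probabilities of any event differ by at most the Hellinger distance. ∎

Only an upper bound on $\gamma$ is needed to choose $\delta$. Any polynomial-time qubit sweep is thus reproduced under noise of arbitrary fixed rate with polynomial resources.

### Experimental implementation

Beyond the ingredients of Ref. [3], the scheme needs one-axis twisting within each ensemble and an $S^x_0S^x_i$ coupling to the reference. Collective interactions along different spin axes have been engineered in optical cavities [20], although (4) also requires them between distinct ensembles.

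Our theorems assume exact coefficients and equal ensemble sizes. The expansion (15) below shows the relevant scales. Errors in $\kappa$ must be small compared with $N^{-2/3}$, and differences in atom number small compared with $N^{1/3}$. Static longitudinal fields are not suppressed.

## DISCUSSION

We have shown that total spin operators suffice to suppress independent Pauli noise in AQC, for every Ising instance and at any noise rate. The operating point is essential. Far from criticality, the logical states of an ensemble are macroscopically distinct and tunneling between them is exponentially slow. In the critical window, tunneling becomes faster with $N$, while a single error rarely reveals which well is occupied.

The result has three limitations. First, Theorem 3 relies on pair couplings that do not shrink with $N$. Second, the overhead is a polynomial of high degree, which we have not optimized, so this is not a fault-tolerance theorem with polylogarithmic overhead.

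Third, the scheme does not suppress collective dephasing, the model used in most simulations of Ref. [3]. Some such restriction is unavoidable. A coupling $JAB$, accompanied by dephasing in $A$ and in $B$ at rate $|J|$, can be generated by local measurement and feedback [21]. Collective dephasing above an $N$-independent rate therefore prevents bounded bilinear couplings from entangling the ensembles at all.

We do not know whether the exponent $1/3$ is optimal among collective encodings.

## Methods

### Bosonic representation

Let $k_0$ be the eigenvalue of $S_0^x$. Consider one other ensemble in the sector $\mathbf S^2=k(k+2)$, with $k\ge N/2$. In the Holstein–Primakoff representation,

$$S^x=k-2\hat n,\qquad S^z=a^\dagger\sqrt{k-\hat n}+\sqrt{k-\hat n}\,a,\qquad \hat n=a^\dagger a .$$

We extend the spin operators by zero to Fock states with $n>k$. We identify Fock space with $L^2(\mathbb R)$ through

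$$X=a+a^\dagger=N^{1/6}x,\qquad Y=i(a^\dagger-a)=2N^{-1/6}p .$$

Define $R$ by

$$(S^z)^2=kX^2-X\hat nX+R. \tag{12}$$

Between states with $n\le k$, its only nonzero elements are $R_{nn}=n+1$ and

$$R_{n+2,n}=R_{n,n+2}=\sqrt{(n+1)(n+2)}\,\Big[\sqrt{(k-n)(k-n-1)}-(k-n-1)\Big].$$

The square bracket lies in $[0,\tfrac12]$. Hence $R\le2(\hat n+1)$ as a form on these states. For $n\ge k-1$, the elements of $R$ and of $k_0(S^x-k+2\hat n)$ are $O(n^3/N)$. Therefore, for any $f$,

$$\|Rf\|+\|k_0(S^x-k+2\hat n)f\|\le C\|(\hat n+1)f\|+C\|\hat n^3f\|/N. \tag{13}$$

The inequality $\sqrt k-\sqrt{\max(k-n,0)}\le n/\sqrt k$ similarly gives

$$\|(S^z-\sqrt kX)f\|\le CN^{-1/2}\|(\hat n+1)^{3/2}f\|. \tag{14}$$

Let $\tilde h=N^{-2/3}\big[-k_0S^x-\frac\kappa2(S^z)^2+k_0(k+1)\big]$ and $\eta=(k_0-k)/N^{1/3}$. Substituting (12) and $4\hat n=X^2+Y^2-2$ gives the exact identity

$$\begin{aligned}\tilde h={}&\frac{2k_0}Np^2+\frac12\Big(\eta-\frac{\beta k}N\Big)x^2+\frac\kappa8x^4+\frac\kappa2N^{-2/3}xp^2x-\frac\kappa4N^{-1/3}x^2\\&-N^{-2/3}\Big[\frac\kappa2R+k_0(S^x-k+2\hat n)\Big].\end{aligned} \tag{15}$$

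## Appendix A: Proof of Proposition 1

The mean-field energy divided by $N$ is

$$\mathcal E_\lambda(\mathbf m)=-(1-\lambda)\sum_i\sqrt{1-m_i^2}+\lambda\Big[\tfrac45m_1-\big(m_1+\tfrac12\big)(m_2+m_3)\Big].$$

Minimizing over $m_2,m_3$ leaves $\lambda F(m_1)$, where $A=(1-\lambda)/\lambda$ and

$$F(m)=-A\sqrt{1-m^2}+\tfrac45m-2\sqrt{A^2+(m+\tfrac12)^2}.$$

We have $F'(0)=0$ only at $A=\sqrt{21}/4$, and there $F''(0)=A(1-32\sqrt{21}/125)<0$. So $m_1=0$ is never a minimizer. By compactness, there is $c>0$ such that $\mathcal E_\lambda\ge\min\mathcal E_\lambda+2c$ whenever $|m_1|\le c$ and $\lambda\in[\frac14,1]$.

At $\lambda=\frac14$, we have $F(m)-F(-m)\ge(\frac85-\frac23)m>0$ for $m>0$. All minimizers there have $m_1<0$. At $\lambda=1$, the unique minimizer is $(1,1,1)$.

In this appendix, $H$ denotes the Hamiltonian (2) built from (3), on the symmetric subspace. Bounding each hopping term by its diagonal parts gives $S^x\le\sqrt{(N+1)^2-(S^z)^2}$. Hence

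$$H\ge N\mathcal E_\lambda(\mathbf S^z/N)-C\sqrt N .$$

Spin coherent states show that the ground energy satisfies $E_g\le N\min\mathcal E_\lambda$.

The ground state $\psi$ is unique, by the Perron–Frobenius theorem for $\lambda<1$ and by inspection at $\lambda=1$. It is therefore continuous in $\lambda$. By the two energy bounds, $\langle\mathrm{sgn}\,S_1^z\rangle$ is negative at $\lambda=\frac14$ for large $N$. It equals 1 at $\lambda=1$, so it vanishes at some intermediate $\lambda$, which we fix.

Let $\Pi$ project onto $|S_1^z|\le cN$, and let $B=\Pi(H-E_g)\Pi$. On this subspace $cN\le B\le CN$, and

$$\Pi\psi=-B^{-1}\Pi H(1-\Pi)\psi,\qquad B^{-1}=\frac1{CN}\sum_{j\ge0}\Big(1-\frac B{CN}\Big)^j .$$

The vector $\Pi H(1-\Pi)\psi$ is supported on the extreme allowed values of $S_1^z$. The $j$th term of the series changes $S_1^z$ by at most $2j$ and has norm at most $(1-c/C)^j$. Thus the components $\psi_{\pm}$ of $\psi$ with $S_1^z=\pm1$ are exponentially small in $N$.

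The unit vector $(\mathrm{sgn}\,S_1^z)\psi$ is orthogonal to $\psi$. Its energy exceeds $E_g$ by at most $4N\|\psi_+\|\|\psi_-\|$, which proves the claim. ∎

## Appendix B: Estimates for the quartic oscillator

### The doublet

We use the standard semiclassical results for a symmetric double well [22]. As $\beta\to\infty$,

$$e_0+\tfrac12\beta^2=O(\sqrt\beta),\qquad c\sqrt\beta\le e_2-e_1\le C\sqrt\beta,\qquad e_1-e_0\le e^{-c\beta^{3/2}}.$$

The splitting is positive and continuous in $\beta$. This gives $b$ and the first two relations in (6), with $b\to\infty$ as $\delta\to0$. By (8), $b\le C\log N$, and $N$ is large if $\delta_0$ is small.

The even function $|\phi_1|$ has mean energy $e_1$. Expanding it in even eigenfunctions gives

$$1-\langle\phi_0,|\phi_1|\rangle^2\le\frac{e_1-e_0}{e_2-e_0}\le\delta .$$

Therefore $\|\phi_0-|\phi_1|\|^2\le2\delta$, and

$$\int_{x<0}|\phi_+|^2\,dx\le\delta. \tag{B1}$$

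Next, $h_b+\frac12b^2=2p^2+\frac18(x^2-2b)^2$, and $(x^2-2b)^2\ge2b(|x|-\sqrt{2b})^2$. It follows that $\|(|x|-\sqrt{2b})\phi_0\|\le Cb^{-1/4}$. Hence $\xi\ge(1-\delta)\sqrt{2b}-Cb^{-1/4}\ge1$, which completes (6).

### Moments

For $-N^{2/3}\le\beta\le b$, put $y=\sqrt\omega\,x$. Then

$$h_\beta/\omega=-2\partial_y^2+U,\qquad U=-\frac{\beta y^2}{2\omega^2}+\frac{y^4}{8\omega^3}\ge\frac38y^2-L,$$

and the coefficients of $U$ are at most $L$. The even-sector gap obeys

$$e_2-e_0\ge c\,\omega. \tag{B2}$$

Indeed, the ratio $(e_2-e_0)/\omega$ is continuous and positive. It diverges as $\beta\to\infty$ and tends to the harmonic value 4 as $\beta\to-\infty$.

Call a vector *tame* if every monomial in the $y_i$ and $\partial_{y_i}$ maps it to a vector of norm at most $L$, where $L$ may depend on the degree.

**Lemma 5.** *In one or two variables, suppose that $(-2\nabla^2+\sum_iU(y_i)-e)f=v$, where $v$ is tame and $|e|,\|f\|\le L$. Then $f$ is tame.*

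*Proof.* By elliptic regularity for confining polynomial potentials, $f$ is a Schwartz function. Let $\varrho=(1+|y|^2)^{1/2}$. Pairing the equation with $\varrho^{2m}f$ and integrating by parts gives

$$2\|\nabla(\varrho^mf)\|^2+\tfrac38\|\varrho^{m+1}f\|^2\le L\|\varrho^mf\|^2+\|\varrho^mv\|^2 .$$

Induction on $m$ bounds all moments of $f$ and $\nabla f$. Each derivative of $f$ satisfies an equation of the same form, whose source involves only lower derivatives of $f$. Induction on the order finishes the proof. ∎

In particular, $\phi_0$ is tame for all $\beta$ in this range, and $\phi_1$ is tame at $\beta=b$.

For a tame $\Psi$, the bounds $1\le\omega\le2N^{1/3}$ and $|\beta|\le L\omega^2$ imply

$$\|(\hat n+1)^m\Psi\|\le LN^{m/3}. \tag{B3}$$

They also imply $\|p^2\Psi\|,\|\beta x^2\Psi\|\le LN^{1/3}$ and $\|x^2\Psi\|,\|\beta x^4\Psi\|,\|xp^2x\Psi\|\le L$. Inserting these into (13)–(15) gives

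$$\|(\tilde h-h_\beta)\Psi\|\le L\big[|\eta|+N^{-2/3}(2N-k_0-k)+N^{-1/3}\big], \tag{B4}$$

$$\|(\hat x-x)\Psi\|\le L\big[1-k/N+N^{-2/3}\big]. \tag{B5}$$

The difference $\hat x_i\hat x_j-x_ix_j$ obeys the sum of the bounds (B5) for $i$ and $j$.

## Appendix C: Proof of Theorem 2

### One fully symmetric ensemble

Take $k_0=k=N$ and restrict to $n\le N$. Dropping positive terms in (15) and using $R\le2(\hat n+1)$ gives the form bound

$$\tilde h\ge h_b-CN^{-1/3}(x^2+p^2+1)\ge h_b-LN^{-1/3}(h_b-e_0+1). \tag{C1}$$

By the min–max principle, at most two eigenvalues of $\tilde h$ lie below $e_1+\frac32$.

By (B3) and (B4), the truncations of $\phi_0$ and $\phi_1$ to $n\le N$ are approximate eigenvectors with residual $LN^{-1/3}$. They have opposite parity $(-1)^{\hat n}$, which $\tilde h$ conserves. So $\tilde h$ has a doublet whose eigenvalues and eigenvectors are within $LN^{-1/3}$ of $e_{0,1}$ and $\phi_{0,1}$.

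Equations (12) and (C1) also give

$$\hat x^2\le L(\tilde h-e_0+1). \tag{C2}$$

Together with (B5) and parity, this shows that the compression of $\hat x$ to the doublet is $\xi\sigma^z+O(LN^{-1/3})$.

### The fully symmetric sector

Let $\bar e=(e_0+e_1)/2$ and $E_*=-N-MN(N+1)+M\bar eN^{2/3}$. When all $k_i=N$,

$$\tilde H:=N^{-2/3}(H-E_*)=\sum_i(\tilde h_i-\bar e)+\delta\hat W,$$

where $\hat W$ is the last bracket in (4). Let $\Pi$ project onto the product of the doublets. Then

$$\|\Pi\tilde H\Pi-\delta H_{\rm q}\|\le LMN^{-1/3}.$$

Let $\tilde H_0$ be $\sum_i\tilde h_i$ minus its ground energy. By (C2),

$$\pm\hat W\le L\Lambda(\tilde H_0+1),\qquad\|\hat W\Pi\|\le L\Lambda .$$

On the range of $\Pi^\perp$ we have $\tilde H_0\ge\frac32$. The hypothesis on $\theta$ therefore gives $\tilde H\ge1$ as a form on that range.

Bounding the off-diagonal block by the Cauchy–Schwarz inequality yields

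$$\tilde H\ge(\Pi\tilde H\Pi-L\delta^2\Lambda^2\,\Pi)+\tfrac34\Pi^\perp .$$

Conversely, the lowest $2^M$ eigenvalues of $\tilde H$ are at most those of $\Pi\tilde H\Pi$. This proves both assertions within the sector.

### The other sectors

Since $\delta\Lambda\le1\le\xi$, the interaction term in (4) is at least $-N^{2/3}-N^{-2/3}\sum_i(S_i^z)^2$. Put $\kappa'=\kappa+2N^{-2/3}\in[1,2]$. We use

$$k_0S^x\le\frac{k_0^2}{2\kappa'}+\frac{\kappa'}2(S^x)^2,\qquad (S^x)^2+(S^z)^2\le k(k+2).$$

In every sector, these give

$$H\ge-k_0-N^{2/3}-\sum_i\Big[\frac{k_0^2}{2\kappa'}+\frac{\kappa'}2k_i(k_i+2)\Big].$$

When all labels equal $N$, the right side is at least $E_*-LMN^{2/3}$. For any other labels, it is larger by at least $N-1$. The hypothesis makes $LMN^{-1/3}$ small, so all other sectors lie above $E_*+N^{2/3}$. The fully symmetric sector has multiplicity one. ∎

## Appendix D: Noiseless oscillator evolution

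We now begin the proof of Theorem 3. Put $\nu=\gamma N^{-1/3}$. Since $d^2\le2$, we may assume that the bracket in (11) is below $1/L$ for any prescribed factor $L$. In particular,

$$L\delta\Lambda\le1,\qquad\nu T\le1,\qquad M,\Lambda,T,\gamma\le N .$$

Define the oscillator Hamiltonian

$$\mathsf H=\sum_i(h_{\beta,i}-e_*)+\delta W,\qquad W=\sum_\alpha w_\alpha x_\alpha,\qquad x_\alpha=\prod_{i\in\alpha}\frac{x_i}\xi .$$

Here $e_*=e_0(\beta)$ in step 1, and $e_*=\bar e$ in step 2. We construct a tame approximate solution $\Psi(u)$ with a small residual $f_0=(\partial_u+i\mathsf H)\Psi$.

### Step 1

Let $\mathcal R$ be the inverse of $h_\beta-e_0$ on the even functions orthogonal to $\phi_0$, extended by zero on $\phi_0$. By (B2) and Lemma 5, $\omega\mathcal R$ maps even tame functions to tame functions. First-order perturbation theory gives $\partial_\beta\phi_0=\frac12\mathcal Rx^2\phi_0$. Set

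$$\zeta=i\frac{d\beta}{du}\mathcal R\,\partial_\beta\phi_0=\frac{i\delta}2(\omega\mathcal R)^2y^2\phi_0,\qquad\Psi=(\phi_0+\zeta)^{\otimes M}.$$

Then $\zeta/\delta$ is tame, and

$$\big[\partial_u+i(h_\beta-e_0)\big](\phi_0+\zeta)=\partial_u\zeta .$$

To differentiate $\zeta$, we use $|\partial_\beta\omega|/\omega\le\omega^{-2}$ and

$$\partial_\beta\mathcal R=\tfrac12\mathcal R\big(x^2-\langle x^2\rangle_{\phi_0}\big)\mathcal R-\mathcal R|\partial_\beta\phi_0\rangle\langle\phi_0|-|\phi_0\rangle\langle\partial_\beta\phi_0|\mathcal R .$$

Each term of $\partial_\beta\zeta$ thus carries an extra factor of order $\omega^{-2}$, so $\|\partial_\beta\zeta\|\le L\delta\omega^{-2}$. Since $\int\omega^{-2}d\beta\le L$, step 1 contributes at most $LM\delta$ to $\int\|f_0\|\,du$.

At the start, $h_\beta=N^{1/3}(2\hat n+1)+x^4/8$, and the physical state is the Fock vacuum. The quartic term maps the vacuum to a vector of norm $O(N^{-2/3})$. By (B2), the vacuum is within $C/N$ of $\phi_0$. The initial state is therefore within $LM\delta$ of $\Psi(0)$.

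### Step 2

Let $V|\mathbf z\rangle=\bigotimes_i\phi_{z_i}$, and let $\chi(s)$ be the solution of the qubit evolution (7). Then

$$(h_{b,i}-\bar e)V=-\delta V\sigma_i^x,\qquad V^\dagger x_\alpha V=\sigma^z_\alpha .$$

Define

$$G_\alpha=-\Big[\sum_{i\in\alpha}(h_{b,i}-\bar e)\Big]^{-1}(x_\alpha V-V\sigma_\alpha^z),\qquad G=\sum_\alpha w_\alpha G_\alpha .$$

The inverse acts on vectors orthogonal to the product of the doublets on $\alpha$, where the bracket is at least 1. By Lemma 5, $G_\alpha$ maps unit vectors to tame vectors.

The vector $\Psi=(V+\delta G)\chi$ is thus tame. Direct substitution cancels all terms of order $\delta$ and leaves

$$(i\partial_u-\mathsf H)\Psi=\delta^2\Big[GH_{\rm q}+iG'-WG+\sum_\alpha w_\alpha G_\alpha\sum_{i\notin\alpha}\sigma_i^x\Big]\chi .$$

This has norm at most $L\delta^2(\Lambda^2+\sum_\alpha|w'_\alpha|)$. Using $du=ds/\delta$ and adding step 1, we obtain

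$$\int_0^T\|f_0\|\,du\le L\delta\Lambda^2\tau. \tag{D1}$$

The jump of $\Psi$ between the two steps is at most $L\delta\Lambda$. The same bound holds for $\|\Psi(T)-V\chi\|$, with $\chi$ the final qubit state.

## Appendix E: Decoherence

### Reduction to spin sectors

The Hamiltonian commutes with every $\sigma^x_{0,n}$, and the noise only flips these variables. The reference ensemble therefore remains classical.

The state is invariant under permutations within each other ensemble. After the multiplicity spaces are traced out, it is a family of blocks $\rho_{\mathbf k}$, with $\mathbf k=(k_0,\dots,k_M)$.

Write the state $|n\rangle$ of sector $k$ as $k-n$ Schwinger bosons in a mode $a_0$ and $n$ in the mode $a$. Up to phases, the vector operator that lowers $k$ by 2 has components

$$B^x=2a_0a,\qquad B^y=a_0^2+a^2,\qquad B^z=a_0^2-a^2 .$$

The map $\rho\mapsto\sum_n\sigma_n^\mu\rho\,\sigma_n^\mu$ sends block $k$ to blocks $k$, $k-2$ and $k+2$, with respective Kraus operators [23]

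$$\sqrt{\frac{N+2}{k(k+2)}}\,S^\mu,\qquad\sqrt{\frac{N+k+2}{2k(k+1)}}\,B^\mu,\qquad\sqrt{\frac{N-k}{2(k+1)(k+2)}}\,B^{\mu\dagger}. \tag{E1}$$

Their form follows from the Wigner–Eckart theorem. The prefactors can be checked from $B^{\mu\dagger}B^\mu=k^2-(S^\mu)^2$ and $B^\mu B^{\mu\dagger}=(k+2)^2-(S^\mu)^2$, together with trace preservation and

$$\sum_n\sigma_n^\mu\,\mathbf S^2\sigma_n^\mu=(N-4)\mathbf S^2+4(S^\mu)^2+8N .$$

We retain only the following channels, and assign each a weight $r$:

- for $\mu=x$, the channel $k\to k$, with $r=N$;
- for $\mu=y,z$, the channels $k\to k\mp2$, with $r=(N\pm k)/2$.

The weights add to $N$ for each $\mu$.

Let $A$ be a retained Kraus operator between sectors with labels at least $N/2$. The diagonal elements of $A/\sqrt r$ in Fock space are $1+O((n+1)/N)$. Its elements connecting $n$ to $n\pm2$ are $O((n+1)/N)$, and the rest vanish. This remains true for $n>k$, where $n/N>\frac12$. Hence

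$$\|(A^\dagger-\sqrt r)f\|\le\frac{C\sqrt r}N\|(\hat n+1)f\|. \tag{E2}$$

### A lower bound on the density matrix

Let each retained channel fire as a classical event at rate $\gamma_\mu r$. Each $k_i$ then has the law of a sum of $N$ independent signs that flip at rate $\gamma_y+\gamma_z$. This is exactly the law of $k_0$, and the $M+1$ processes are independent.

The means of these processes coincide. Moreover, $\mathbb E(N-k_i)\le2N\gamma t$ and $\mathrm{Var}\,k_i\le4N\gamma t$. With $\|\cdot\|_2$ denoting the root mean square, and $\nu u\le1$,

$$\|\eta_i\|_2\le\sqrt{8\nu u},\qquad N^{-2/3}\|N-k_i\|_2\le4\sqrt{\nu u}. \tag{E3}$$

Define a random, unnormalized vector $\psi$, starting in the vacuum. Between events it evolves under the Hamiltonian of the current sector. At a retained event it becomes $A\psi/\sqrt r$, and flips of the reference leave it unchanged. We replace $A$ by zero if either of its labels is below $N/2$. In sectors with some $k_i<N/2$, $i\ge1$, we have $\psi=0$ and set the Hamiltonian to zero.

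The operators $\mathbb E\big[|\psi\rangle\langle\psi|\,1_{\mathbf k(t)=\mathbf k}\big]$ obey the master equation for $\rho_{\mathbf k}$ with some completely positive gain terms deleted. The loss terms agree because the weights add to $N$. Duhamel's formula therefore gives

$$\mathbb E\big[|\psi\rangle\langle\psi|\,1_{\mathbf k(t)=\mathbf k}\big]\le\rho_{\mathbf k}(t). \tag{E4}$$

Scalar energy shifts do not affect the left side. We may thus take the generator in the time $u$ to be $\tilde H_{\mathbf k}=\sum_i(\tilde h_i-e_*)+\delta\hat W$.

### Growth of the error

With $\Psi$ from Appendix D, define

$$D=\mathbb E\|\psi-\Psi\|^2+1-\mathbb E\|\psi\|^2=1+\|\Psi\|^2-2\,\mathrm{Re}\,\mathbb E\langle\Psi|\psi\rangle .$$

By (E4), $\mathbb E\|\psi\|^2\le1$, so $D\ge\mathbb E\|\psi-\Psi\|^2$. Changing $\Psi$ changes $\sqrt D$ by at most the norm of the change.

Introduce

$$f_1=(\partial_u+i\tilde H_{\mathbf k})\Psi,\qquad f_2=N^{-2/3}\sum\gamma_\mu\sqrt r\,(A^\dagger-\sqrt r)\Psi ,$$

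where the sum runs over ensembles and retained channels. Since $\tilde H_{\mathbf k}$ is Hermitian, differentiation gives

$$\frac{dD}{du}=2\,\mathrm{Re}\,\mathbb E\langle f_1|\Psi-\psi\rangle-2\,\mathrm{Re}\,\mathbb E\langle f_2|\psi\rangle\le2\|f_1\|_2\sqrt D+2\|f_2\|_2. \tag{E5}$$

We have $\gamma t\le N^{-1/3}$. By Hoeffding's inequality, the event that some $k_i<N/2+2$ has probability at most $(M+1)e^{-cN}$. On this event, $f_1-f_0$ and $f_2$ are polynomially bounded in $N$.

Outside this event, we apply (B4), (B5) and (E3) to $f_1-f_0$, and (B3) and (E2) to $f_2$. The result is

$$\|f_1\|_2\le\|f_0\|+LM\big(\sqrt{\nu T}+N^{-1/3}\big),\qquad\|f_2\|_2\le LM\nu+e^{-cN}.$$

Integrating (E5) over an interval on which $\Psi$ is continuous gives

$$\sqrt{D_{\rm final}}\le\Big(D_{\rm initial}+2\!\int\|f_2\|_2\,du\Big)^{1/2}+\int\|f_1\|_2\,du .$$

We insert (D1), include the initial and intermediate mismatches, and finally replace $\Psi(T)$ by $V\chi$. This yields

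$$\sqrt D\le L\Big[\delta\Lambda^2\tau+MT\big(\sqrt{\nu T}+N^{-1/3}\big)\Big]. \tag{E6}$$

## Appendix F: Majority-vote readout

Fix $k\ge N/2$, and put $x'=S^z/(\sqrt kN^{1/6})$. Let $\vartheta(x)=\vartheta_1(x/\delta)$, where $\vartheta_1$ is a fixed smooth function decreasing from 1 on $x\le0$ to 0 on $x\ge1$. By (B1) and $\|\phi_+\|_\infty\le L$,

$$\|\vartheta(x)\phi_+\|\le L\sqrt\delta .$$

Equation (14) and tameness give

$$\|(x'-x)e^{iqx}\phi_+\|\le LN^{-2/3}\big(1+|q|N^{-1/3}\big)^3 .$$

By Duhamel's formula, $\|(e^{iqx'}-e^{iqx})\phi_+\|$ is at most $|q|$ times the right side.

Writing $\vartheta'(x)=\int\varphi(\delta q)e^{iqx}dq$, with $\varphi$ a fixed Schwartz function, we have

$$\vartheta(x')-\vartheta(x)=\int\varphi(\delta q)\,\frac{e^{iqx'}-e^{iqx}}{iq}\,dq .$$

Since $\delta\ge N^{-1/3}$, it follows that $\|(\vartheta(x')-\vartheta(x))\phi_+\|\le LN^{-2/3}/\delta\le L\delta$. The component of $\phi_+$ with $S^z\le0$ therefore has norm at most $L\sqrt\delta$. The same argument applies to $\phi_-$ with the sign reversed.

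Let $\Pi_{\mathbf z}$ be the majority-vote projectors in the current sector, with $S^z=0$ counted as negative. When $\psi=0$, use those of the sector $k=N$. Define

$$\mathcal U=\sum_{\mathbf z}\Pi_{\mathbf z}\otimes|\mathbf z\rangle,\qquad v=\sum_{\mathbf z}\langle\mathbf z|\chi\rangle\,V|\mathbf z\rangle\otimes|\mathbf z\rangle .$$

The map $\mathcal U$ is an isometry. Replacing the readout by the ideal one, one ensemble at a time, gives $\|\mathcal UV\chi-v\|\le LM\sqrt\delta$.

By (E4), $P(\mathbf z)\ge\mathbb E\|\Pi_{\mathbf z}\psi\|^2$. The Cauchy–Schwarz inequality then gives

$$\sum_{\mathbf z}\sqrt{P(\mathbf z)P_{\rm q}(\mathbf z)}\ge\mathrm{Re}\,\mathbb E\langle v|\mathcal U\psi\rangle .$$

Hence

$$d^2\le\mathbb E\|\mathcal U\psi-v\|^2+1-\mathbb E\|\psi\|^2\le\big(\sqrt D+LM\sqrt\delta\big)^2 .$$

Inserting (E6) and $T\le L\tau/\delta$ proves (11). ∎
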